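\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tZ}{\tilde{\mathbb{Z}}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Spc}{\mathsf{S}_*}
\newcommand{\Tr}{\mathsf{S}_*^{<\infty}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\coAlgK}{\mathsf{coAlg}_{\mathsf{K}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pro}{Pro}

\begin{document}

\title{Integral chains and pro-nilpotent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomquist and Harper showed that integral chains identify simply connected spaces with simply connected coalgebras over the integral homology comonad $\K$. We remove the connectivity hypothesis: the $\infty$-category of all $\K$-coalgebras is equivalent to that of pro-nilpotent spaces with pro-constant homology. The same holds for $\Sigma^\infty\Omega^\infty$-coalgebras in connective spectra. We determine which connected coalgebras come from nilpotent spaces, and prove that all connected coalgebras with a given fundamental group come from spaces if and only if that group is divisible torsion. We also construct a coalgebra structure on a perfect complex that comes from no space.
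\end{abstract}

\maketitle

\section{Introduction}

This paper is about the coalgebraic structure on integral chains in the presence of a fundamental group. The chains $\tZ X$ on a pointed space are a coalgebra over the comonad $\K=\tZ U$. The main theorem of Blomquist-Harper \cite{BH} says that $\tZ$ is an equivalence from $1$-connected spaces to $1$-connected $\K$-coalgebras. Full faithfulness extends to nilpotent spaces by Bousfield-Kan \cite{BK}. What remains is to say what the other $\K$-coalgebras are. We answer this with no connectivity or finiteness hypothesis: a $\K$-coalgebra is the same thing as a tower of nilpotent spaces whose homology is pro-constant.

Throughout, $R$ is a subring of $\QQ$ or a prime field $\mathbb{F}_p$, the main case being $R=\ZZ$. Homology has coefficients in $R$ unless others are shown. We work with $\infty$-categories, so limits, fibers and cofibers are always the homotopical ones. A map is \emph{$k$-connected} if all its fibers are $(k-1)$-connected, and a complex is \emph{$k$-connective} if its homotopy groups vanish below degree $k$.

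\subsection{The homology comonad}
Let $\Spc$ denote pointed spaces, and let $\D$ denote simplicial $R$-modules, or equivalently connective complexes. Reduced chains $\tR\colon\Spc\to\D$ are left adjoint to the forgetful functor $U$. Put $\K=\tR U$, and let $\coAlgK$ be the $\infty$-category of $\K$-coalgebras. A coalgebra $Y$ has a cosimplicial cobar construction $C(Y)=U\K^\bullet Y$, and there is an adjunction
\begin{align}\label{eq:adjunction}
  \Map_{\coAlgK}(\tR X,Y)\simeq\Map_{\Spc}(X,\Tot C(Y))
\end{align}
whose unit is Bousfield-Kan completion. We call $Y$ \emph{connected} if $\pi_0Y=0$. The coalgebras of \cite{BH}, which have strict coactions and the mapping spaces of Arone-Ching \cite{AC}, form a full subcategory of $\coAlgK$ (Remark \ref{rem:strict}).

\subsection{Keeping the whole tower}
The counit of \eqref{eq:adjunction} is not always an equivalence, because completion can change homology \cite{BK,Bou92,IM}. We therefore keep the tower of partial totalizations $\Tot_nC(Y)=\lim_{\Delta^{\leq n}}C(Y)$. Let $\Tr$ denote the pointed spaces that are $m$-truncated for some $m$, and define
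\[
  T\colon\coAlgK\to\Pro(\Tr),\qquad
  T(Y)=\{\tau_{\leq m}\Tot_nC(Y)\}_{m,n}.
\]

\begin{defn}
A pointed space belongs to $\Nil\subset\Tr$ if, for some integer $c$, each of its components is built from a point by at most $c$ principal fibrations with fibers $K(W,k)$, where $W$ is an $R$-module and $1\leq k\leq c$. Let $\Pro^{\mathrm c}(\Nil)\subset\Pro(\Nil)$ be the full subcategory of those $\{A_\alpha\}$ for which each $\{\tilde H_iA_\alpha\}$ is \emph{pro-constant}, that is, isomorphic to a constant pro-module.
\end{defn}

For $R=\ZZ$, the connected objects of $\Nil$ are the truncated nilpotent spaces.

\subsection{The main result}
The functor $T$ loses no information, and its image is described by homology alone.

\begin{thm}\label{thm:main}
Let $R$ be a subring of $\QQ$ or a prime field.
\begin{itemize}
\item[(a)] For every $\K$-coalgebra $Y$, the pro-space $T(Y)$ is equivalent to a tower in $\Nil$, and the counit induces pro-isomorphisms
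\[
  \{\tilde H_i\Tot_nC(Y)\}_n\xrightarrow{\ \cong\ }\pi_iY,\qquad i\geq0.
\]
\item[(b)] The functor $T$ is an equivalence of $\infty$-categories
\[
  \coAlgK\simeq\Pro^{\mathrm c}(\Nil),
\]
with inverse $\{A_\alpha\}\mapsto\lim_\alpha\tR A_\alpha$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:spectra}
Let $E$ be a connective $\mathbb E_1$-ring spectrum with $\pi_0E=R$. Theorem \ref{thm:main} holds for the comonad $E\wedge\Sigma^\infty\Omega^\infty$ on connective $E$-modules, with $E$-homology in (a) and the same $\infty$-category $\Pro^{\mathrm c}(\Nil)$ in (b). In particular, $\Sigma^\infty\Omega^\infty$-coalgebras in connective spectra are equivalent to $\tZ U$-coalgebras.
\end{thm}

The closest earlier results are the following. The $1$-connected cases for $E=\ZZ$ and for the sphere spectrum are the main theorems of \cite{BH} and \cite{BH2}. When $Y$ is the chains on a space, (a) is the classical theorem of Dror \cite{Dror} and Bousfield-Kan \cite[III.6]{BK}; see also Isaksen \cite{Isaksen}. For connected $Y$, part (a) is close to the pro-convergence theorems of Bousfield \cite{Bou87} and Shipley \cite{Shipley}. Completion, which is the unit side of the question, has recently been treated $\infty$-categorically by Dror Farjoun-Ivanov \cite{FI} and Bachmann-Engelmann-Mattis \cite{BEM}. For $\mathbb E_\infty$-coalgebras over a separably closed field of characteristic $p$, Bachmann-Burklund \cite{BB} prove that chains are fully faithful on $p$-complete nilpotent spaces, and they identify the image of the simply connected ones. Our contribution is the description (b) of all coalgebras, together with the realization theorems below. These show that the description cannot be reduced to one about chains on spaces.

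\subsection{Consequences of the main result}
Here $R=\ZZ$. Consider the homotopy spectral sequence $E_r^{s,t}$ of $C(Y)$. As in \cite{BH}, but using only total degrees $i\geq1$, say that it \emph{converges strongly} if (i) for each $s$ and $i$ we have $E_r^{s,s+i}=E_\infty^{s,s+i}$ for large $r$, and (ii) for each $i$ only finitely many $E_\infty^{s,s+i}$ are nontrivial. Strong convergence is proved in \cite{BH} for $1$-connected $Y$. It turns out to characterize nilpotent spaces.

\begin{thm}[Characterization theorem]\label{thm:nilpotent}
The adjunction \eqref{eq:adjunction} restricts to an equivalence between connected nilpotent pointed spaces and the connected $\K$-coalgebras whose homotopy spectral sequence converges strongly.
\end{thm}

The next theorem determines exactly how far the hypothesis $\pi_1Y=0$ of \cite{BH} can be weakened, as a hypothesis on $\pi_1Y$.

\begin{thm}[Realization theorem]\label{thm:sharp}
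For an abelian group $H$ the following are equivalent.
\begin{itemize}
\item[(a)] $H$ is a divisible torsion group.
\item[(b)] Every connected $\K$-coalgebra $Y$ with $\pi_1Y\cong H$ is equivalent to the chains on a nilpotent space.
\item[(c)] Every such $Y$ is equivalent to the chains on some space.
\item[(d)] The counit $\tZ\Tot C(Y)\to Y$ is an equivalence for every such $Y$ of the form $\tZ X$.
\end{itemize}
\end{thm}

Finiteness assumptions do not remove the need for towers.

\begin{thm}[Non-realization theorem]\label{thm:finite}
There is a $\K$-coalgebra $Y$ with $\pi_*Y\cong\tilde H_*(P\times S^1)$, for a connected finite $4$-complex $P$, that is not equivalent to $\tZ X$ for any pointed space $X$. There is also a commutative cochain algebra over $\QQ$, with $H^0=\QQ$ and cohomology of total dimension $12$, that is not quasi-isomorphic to $A_{\mathrm{PL}}(X)$ for any space $X$.
\end{thm}

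No finiteness condition is imposed on $X$ in either assertion.

\subsection{Strategy of attack}
The proof in \cite{BH} commutes $\tZ$ past $\Tot C(Y)$, using the uniform estimates for cubes of Dundas \cite{Dundas} and Goodwillie's dual Blakers-Massey theorem \cite{Goodwillie}. When $\pi_1Y\neq0$, the maps in the $\Tot$ tower need not become highly connected, and that argument stops. We apply the same technique to a different cosimplicial space, Rector's cobar construction \cite{Rector} of a principal fibration. It shows that $\tR$ carries principal fibrations in $\Nil$ to fiber sequences of coalgebras. This plays the role that the Eilenberg-Moore theorem plays for Mandell \cite{Mandell}. We can then approximate any coalgebra by killing relative homology one group at a time, in the manner of Sullivan's models and of the tower of Dror-Dwyer \cite{DD}. The use of pro-constancy to control limits of coalgebras also appears in \cite{BB}.

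\subsection{Organization of the paper}
Section \ref{sec:outline} deduces Theorem \ref{thm:main} from four subsidiary theorems. Section \ref{sec:analysis} supplies the remaining proofs and treats ring spectra. Section \ref{sec:realization} proves Theorems \ref{thm:nilpotent}, \ref{thm:sharp} and \ref{thm:finite}. Section \ref{sec:background} collects the formal facts about limits that are used throughout.

\section{Outline of the argument}\label{sec:outline}

For a coalgebra $Y$ and a pointed space $A$, write
\[
  h_Y(A)=\Map_{\coAlgK}(Y,\tR A).
\]
Since $\tR UM$ is the cofree coalgebra on $M\in\D$, we have
\begin{align}\label{eq:cofree}
  h_Y(UM)\simeq\Map_\D(Y,M).
\end{align}
We write $W[k]$ for the module $W$ placed in degree $k$, so that $K(W,k)=UW[k]$. A \emph{principal fiber} of $A$ is the fiber of a pointed map $A\to K(W,k)$ with $k\geq2$. The class $\Nil$ is closed under principal fibers and finite products, and contains $UM$ for truncated $M$.

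\begin{prop}[Induction principle]\label{prop:induction}
Suppose a class of objects of $\Nil$ contains $UM$ for all truncated $M$, and is closed under principal fibers and under retracts in $\Nil$. Then it is all of $\Nil$.
\end{prop}

\begin{proof}
Let $A\in\Nil$ and $S=\pi_0A$. The pointed set $S$ is a retract of $U\tR S$. By inserting trivial stages, we can arrange that the towers building the components of $A$ all use the same finite sequence of degrees. So $A$ is obtained from $S$ in finitely many steps, each replacing a space $\coprod_sB_s$ by $\coprod_sB_s'$, where $B'_s$ is the fiber of a map $B_s\to K(W_s,k)$ with $k\geq2$. Put $W=\bigoplus_sW_s$. The fiber of $\coprod_sB_s\to K(W,k)$ is $\coprod_sB'_s\times K(W/W_s,k-1)$, which retracts onto $\coprod_sB'_s$.
\end{proof}

\begin{defn}
A map $Y\to\{Y_\alpha\}$ from a coalgebra to a cofiltered diagram of coalgebras is a \emph{pro-equivalence} if $\pi_iY\to\{\pi_iY_\alpha\}$ is a pro-isomorphism for every $i$.
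\end{defn}

The next three theorems are proved in Section \ref{sec:analysis}. The third is known, at least for connected spaces \cite[III.6]{BK}; compare \cite{BEM}.

\begin{thm}\label{thm:fibration}
Let $A\in\Nil$, and let $A'$ be the fiber of a map $A\to K(W,k)$ with $k\geq2$. For every coalgebra $Y$, the sequence
\[
  h_Y(A')\to h_Y(A)\to\Map_\D(Y,W[k])
\]
is a fiber sequence.
\end{thm}

\begin{thm}\label{thm:resolution}
Every coalgebra $Y$ admits a pro-equivalence $Y\to\{\tR A_n\}$, where $\{A_n\}$ is a tower in $\Nil$. If $Y$ is connected, the $A_n$ can be taken connected.
\end{thm}

\begin{thm}\label{thm:complete}
For $A\in\Nil$, the coaugmentation $A\to T(\tR A)$ is an equivalence in $\Pro(\Tr)$.
\end{thm}

The fourth subsidiary result follows from the first.

\begin{thm}\label{thm:corepresent}
Let $\{X_\alpha\}$ be a cofiltered diagram of pointed spaces and $Y\to\{\tR X_\alpha\}$ a pro-equivalence. Then
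\[
  \operatorname{colim}_\alpha\Map_{\Spc}(X_\alpha,A)\to h_Y(A)
\]
is an equivalence for all $A\in\Nil$. In particular, $\Map_{\Spc}(X,A)\simeq h_{\tR X}(A)$ for every pointed space $X$.
\end{thm}

\begin{proof}
For $A=UM$ with $M$ truncated, this follows from \eqref{eq:cofree} and Proposition \ref{prop:proconstant}(a). The conclusion passes to retracts. It passes to principal fibers by Theorem \ref{thm:fibration}, since filtered colimits of spaces commute with fibers. Apply Proposition \ref{prop:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\to\{\tR A_\alpha\}$ be any pro-equivalence with $\{A_\alpha\}$ a cofiltered diagram in $\Nil$. Proposition \ref{prop:proconstant}(a) and Theorem \ref{thm:complete} give
\begin{align}\label{eq:limits}
  Y\simeq\lim\nolimits_\alpha\tR A_\alpha,\qquad
  T(Y)\simeq\lim\nolimits_\alpha T(\tR A_\alpha)\simeq\{A_\alpha\}.
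\end{align}
By Theorem \ref{thm:resolution}, every $T(Y)$ is therefore equivalent to a tower in $\Nil$ with pro-constant homology.

The map in (a) is the natural composite $\tilde H_iT(Y)\to\tilde H_iUY\to\pi_iY$. For $Y=\tR A$ with $A\in\Nil$, it is left inverse to the isomorphism $\tilde H_iA\to\tilde H_iT(\tR A)$, so it is an isomorphism. For general $Y$, it is by \eqref{eq:limits} the limit in pro-modules of these isomorphisms for the $\tR A_\alpha$. This proves (a).

For $A\in\Nil$, consider
\[
  \operatorname{colim}_\alpha\Map(A_\alpha,A)\to h_Y(A)
  \xrightarrow{\ T\ }\Map(TY,T\tR A)\simeq\Map(TY,A).
\]
The first map is an equivalence by Theorem \ref{thm:corepresent}, and the composite is one by \eqref{eq:limits}. Hence $\Map(Y,Y')\to\Map(TY,TY')$ is an equivalence when $Y'=\tR A$. By \eqref{eq:limits}, any $Y'$ is a limit of such coalgebras, and $T$ preserves this limit. So $T$ is fully faithful.

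Finally, let $\{A_\alpha\}\in\Pro^{\mathrm c}(\Nil)$. Proposition \ref{prop:proconstant}(b) provides a pro-equivalence $Y\to\{\tR A_\alpha\}$. Then \eqref{eq:limits} shows that $\{A_\alpha\}\simeq T(Y)$ and identifies the inverse of $T$.
\end{proof}

\section{Homotopical analysis}\label{sec:analysis}

Here we prove Theorems \ref{thm:fibration}, \ref{thm:complete} and \ref{thm:resolution}, in that order, and then Theorem \ref{thm:spectra}.

\subsection{Cubical diagrams and principal fibrations}\label{sec:cubes}
A cube is \emph{$k$-cartesian} if the map from its initial vertex to the limit of the other vertices is $k$-connected; \emph{$k$-cocartesian} is defined dually. Call a cube of spaces \emph{uniform} if each face of dimension $d\geq1$ is $d$-cartesian. We use the following theorem of Goodwillie \cite[2.6]{Goodwillie}.

\begin{prop}\label{prop:BM}
Consider a cube of spaces indexed by the subsets of a nonempty finite set $I$. Suppose that for each nonempty $V\subset I$ the $V$-face containing the terminal vertex is $k_V$-cartesian, and that $k_{V'}\leq k_V$ for $V'\subset V$. Then the cube is $k$-cocartesian, where $k$ is the least value of $|I|-1+\sum_{V\in\lambda}k_V$ over partitions $\lambda$ of $I$.
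\end{prop}

The next statement is a borderline case of the argument in \cite[Section 2]{Dundas}.

\begin{prop}\label{prop:uniform}
The functor $U\tR$ preserves uniform cubes of pointed spaces.
\end{prop}

\begin{proof}
Let $\mathcal X$ be a $d$-face of a uniform cube. Proposition \ref{prop:BM}, with $k_V=|V|$, shows that $\mathcal X$ is $(2d-1)$-cocartesian. So the total cofiber of $\tR\mathcal X$ is $2d$-connective. Its total fiber in unbounded complexes is the $d$-fold desuspension of the total cofiber, hence is $d$-connective. Therefore $U\tR\mathcal X$ is $d$-cartesian.
\end{proof}

Let $A\to B$ be a pointed map with fiber $A'$. Its cobar construction is
\[
  Z^\bullet=A\times_B\Map(\Delta[1]_\bullet,B)\times_B*,\qquad Z^n=A\times B^n,
\]
where the mapping space is unpointed. It satisfies $A'\simeq\Tot Z^\bullet\simeq\Tot_nZ^\bullet$ for $n\geq1$.

\begin{prop}\label{prop:EM}
If $B$ is simply connected, then $\tR A'\simeq\Tot\tR Z^\bullet$ in $\coAlgK$, and $T$ preserves this limit.
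\end{prop}

\begin{proof}
Fix $n\geq1$. For $S\subset\{0,\dots,n\}$, let $J_S$ be the interval $[0,n+1]$ with the open edges $(i,i+1)$, $i\in S$, removed. For nonempty $S$, its components are contractible and correspond naturally to the monotone maps $S\to[1]$. So the coface $(n+1)$-cube of $A'\to Z^\bullet$ is
\[
  S\mapsto A\times_B\Map(J_S,B)\times_B*.
\]
Every $2$-face of this cube is cartesian, and hence so is every higher face. Every edge is a base change of $B^{[0,1]}\to B\times B$, which is $1$-connected. Thus the cube is uniform.

By Proposition \ref{prop:uniform}, it stays uniform after applying $(U\tR)^{j+1}=U\K^j\tR$. In particular
\[
  U\K^j\tR A'\to\Tot_nU\K^j\tR Z^\bullet
\]
is $(n+1)$-connected for all $j\geq0$. Letting $n$ grow, we obtain the hypotheses of Proposition \ref{prop:limits}(b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
Fix $Y$ and write $h=h_Y$. Let $\mathcal C$ be the class of $A\in\Nil$ such that $h(A\times UM)\to h(A)\times h(UM)$ is an equivalence for all $M\in\D$. It is closed under retracts, and by \eqref{eq:cofree} it contains $UM'$ for truncated $M'$.

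Let $A\in\mathcal C$, let $B=K(W,k)$ with $k\geq2$, and let $A'$ be the fiber of a map $A\to B$. Apply Proposition \ref{prop:EM} to $A\times UM\to A\to B$. Since $UM\times B^n$ is in the image of $U$, we get
\begin{align*}
  h(A'\times UM)&\simeq\Tot h(A\times UM\times B^\bullet)\\
  &\simeq\Tot\bigl(h(A)\times h(UM)\times h(B)^\bullet\bigr)\\
  &\simeq\operatorname{fib}\bigl(h(A)\to h(B)\bigr)\times h(UM).
\end{align*}
The case $M=0$ proves the theorem for $A\in\mathcal C$. The general case then shows that $A'\in\mathcal C$. So $\mathcal C=\Nil$ by Proposition \ref{prop:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Consider the class of $A\in\Nil$ such that the conclusion holds for $A\times UM$ for all truncated $M$. It is closed under retracts. It contains $UM'$ for truncated $M'$: for $N=M'\oplus M$ the coaugmented object $UN\to C(\tR UN)$ is split, and split totalizations are preserved by every functor, so \eqref{eq:T} applies.

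Let $A$ be in the class, with principal fiber $A'$, and let $Z^\bullet$ be the cobar construction of $A\times UM\to K(W,k)$. Then $Z^n\simeq T(\tR Z^n)$ for all $n$. The $\Tot$ tower of $Z^\bullet$ is eventually constant, so in $\Pro(\Tr)$ we have
\[
  A'\times UM\simeq\Tot Z^\bullet\simeq\Tot T(\tR Z^\bullet)\simeq T\tR(A'\times UM),
\]
the last step by Proposition \ref{prop:EM}. Apply Proposition \ref{prop:induction}.
\end{proof}

\subsection{Approximating a coalgebra by nilpotent spaces}
An \emph{approximation} of $Y$ is a coalgebra map $f\colon Y\to\tR A$, with $A\in\Nil$, that is an isomorphism on $\pi_0$ and $\pi_1$. Its cofiber $M_f\in\D$ is $2$-connective. We write $m\colon Y\to\K Y$ for the coaction, which is a coalgebra map, and $\varepsilon$ for the counit of $\K$.

\begin{prop}\label{prop:start}
Every coalgebra has an approximation. If $Y$ is connected, we may take $A=K(\pi_1Y,1)$.
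\end{prop}

\begin{proof}
Put $V=\pi_0Y$. Then $\pi_0\K Y$ is free on symbols $[v]$, $v\in V$, modulo $[0]=0$. Let $S=\{v: mv=[v]\}$, pointed by $0$. If $my=\sum_{v\neq0}r_v[v]$, then coassociativity gives $\sum r_v[[v]]=\sum r_v[mv]$. Since $\varepsilon m=\mathrm{id}$, the map $m$ is injective. So $r_v\neq0$ implies $mv=[v']$ for some $v'$, and applying $\varepsilon$ gives $v'=v$. Thus $y=\sum r_vv$ lies in the span of $S$. The set $S\setminus\{0\}$ is linearly independent, because its image under $m$ is. Hence it is a basis of $V$.

Put $L=\pi_1Y$. Since $R\otimes_\ZZ L=L$, we have $\pi_1\K Y=H_1(UY)=\bigoplus_{v\in V}L$. Write $(v,\ell)$ for the element $\ell$ of the summand indexed by $v$. The counit sends $(v,\ell)$ to $\ell$, and the comultiplication sends it to $([v],(v,\ell))$. Write $m\ell=\sum_v(v,e_v\ell)$, a finite sum for each $\ell$. The coalgebra axioms read
\[
  \sum_ve_v\ell=\ell,\qquad
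  \sum_v\bigl([v],(v,e_v\ell)\bigr)=\sum_v(mv,me_v\ell).
\]
As before, $e_v\ell\neq0$ forces $v\in S$, and then $me_v\ell=(v,e_v\ell)$. So the $e_s$, $s\in S$, are the projections of a decomposition $L=\bigoplus_{s\in S}L_s$.

Let $A=\coprod_{s\in S}K(L_s,1)$. Define $r\colon UY\to A$ by mapping the component $s\in S$ to $K(L_s,1)$ via $e_s$, and all other components to the basepoint. Then $f=(\tR r)m$ is given by $s\mapsto[s]$ on $\pi_0$ and by $\ell\mapsto(e_s\ell)_s$ on $\pi_1$. Both are isomorphisms.
\end{proof}

\begin{prop}\label{prop:step}
Let $f\colon Y\to\tR A$ be an approximation and $k\geq2$. There are a map $A'\to A$ and an approximation $f'\colon Y\to\tR A'$ lifting $f$ such that $\pi_kM_{f'}\to\pi_kM_f$ is zero.
\end{prop}

\begin{proof}
Put $W=\pi_kM_f$. Since $R$ is a principal ideal domain, there is a map $\lambda\colon M_f\to W[k]$ that is the identity on $\pi_k$. Let $\kappa\colon\tR A\to W[k]$ be its restriction, and let $p\colon A'\to A$ be the fiber of the adjoint map $A\to K(W,k)$. The map $\lambda$ amounts to $\kappa$ together with a nullhomotopy of $\kappa f$. By Theorem \ref{thm:fibration}, there is a lift $f'\colon Y\to\tR A'$ such that this nullhomotopy is the restriction along $f'$ of the canonical nullhomotopy of $\kappa\circ\tR p$. In other words, $\lambda$ factors through the last term of the cofiber sequence
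\begin{align}\label{eq:triple}
  M_{f'}\to M_f\to\operatorname{cofib}(\tR p)
\end{align}
by way of the canonical map $\operatorname{cofib}(\tR p)\to W[k]$. Hence $\pi_kM_{f'}\to\pi_kM_f$ is zero. If $k\geq3$, then $p$ is $2$-connected, so $f'$ is an approximation and we are done.

If $k=2$ and $A$ is disconnected, then $H_1A'$ can be too large, and we pass to a retract. Let $p_s$ be the projection of $\tR A$ onto the summand belonging to the component $A_s$. We claim that $\kappa p_sf\simeq0$. For any coalgebra $Y$ and $v\in\pi_0Y$, put $q_v=\varepsilon\circ\mathrm{pr}_v\circ m$, where $\mathrm{pr}_v$ projects $\tR UY$ onto the summand of the component $v$. These endomorphisms are natural, up to homotopy, for coalgebra maps that are injective on $\pi_0$. For $\tR A$ we have $q_{[s]}\simeq p_s$, since $A\to U\tR A$ is injective on components. Choosing $v$ with $fv=[s]$ gives $\kappa p_sf\simeq\kappa fq_v\simeq0$, as claimed.

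So $\kappa p_s$ extends over the $2$-connective complex $M_f$. It follows that $\kappa p_s\simeq\phi_s\kappa$ for an endomorphism $\phi_s$ of $W$. The map $\kappa_*\colon H_2A\to W$ is onto, so the $\phi_s$ are the projections of a decomposition $W=\bigoplus_sW_s$ with $W_s=\kappa_*H_2A_s$. Moreover, $\kappa|_{A_s}$ comes from a map $A_s\to K(W_s,2)$. Let $A''_s$ be the fiber of that map. Then $A'\simeq\coprod_sA''_s\times K(W/W_s,1)$ retracts over $A$ onto $A''=\coprod_sA''_s\in\Nil$. Composing $f'$ with the retraction gives a lift $f''\colon Y\to\tR A''$ of $f$. In the exact sequence
\[
  H_2A''_s\to H_2A_s\to W_s\to H_1A''_s\to H_1A_s\to0
\]
the second map is onto, so $f''$ is an approximation. Finally, $\pi_2M_{f''}$ is a quotient of $H_2A''$, which maps to zero in $W$. So $(A'',f'')$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
Start with Proposition \ref{prop:start}. Apply Proposition \ref{prop:step} repeatedly, along a sequence of degrees in which each $k\geq2$ occurs infinitely often. This gives a tower of approximations $f_n\colon Y\to\tR A_n$ for which every $\{\pi_kM_{f_n}\}_n$ is pro-zero. By the long exact sequence, $Y\to\{\tR A_n\}$ is a pro-equivalence. Also $\tilde H_0A_n\cong\pi_0Y$ for all $n$.
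\end{proof}

\subsection{Ring spectra}
Only the construction of approximations needs adjusting when $R$ is replaced by a ring spectrum.

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
Replace $\D$ by connective $E$-modules, $\tR$ by $F=E\wedge\Sigma^\infty$, and $U$ by $\Omega^\infty$. Put $\overline M=R\wedge_EM$, so that $\overline{FX}=\tR X$.

A cofiltered diagram $\{M_\alpha\}$ has pro-constant homotopy groups if and only if $\{\overline M_\alpha\}$ does, and likewise for pro-zero. In one direction, use that $\tau_{\leq m}\overline M$ is a functor of $\tau_{\leq m}M$, and that $\{\tau_{\leq m}M_\alpha\}$ is constant (or zero) by the proof of Proposition \ref{prop:proconstant}. In the other, use the first quadrant spectral sequence
\[
  \pi_p(\pi_qE\otimes^{\mathbb L}_R\overline M)\Rightarrow\pi_{p+q}M,
\]
whose terms are functors of $\tau_{\leq p}\overline M$. In particular, $\Pro^{\mathrm c}(\Nil)$ can equally be defined by $E$-homology.

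Sections \ref{sec:outline} and \ref{sec:cubes}, and Propositions \ref{prop:limits} and \ref{prop:proconstant}, use only these properties of the adjunction: $F$ preserves colimits and connectivity, $U$ preserves limits and homotopy groups, $UM\in\Nil$ for truncated $M$, and $K(W,k)=UW[k]$. All of them still hold. It remains to prove Theorem \ref{thm:resolution}.

For a coalgebra $Y$, the composite $\overline Y\to\overline{FUY}=\tR UY\to\tR U\overline Y$ is a $\K$-coaction in the homotopy category. It is natural in $Y$, and is the usual coaction when $Y=FX$. Call $f\colon Y\to FA$ an approximation if $\overline f$ is an isomorphism on $\pi_0$ and $\pi_1$, and set $M_f=\operatorname{cofib}(\overline f)$. The calculation in Proposition \ref{prop:start} takes place in the homotopy category. So it gives $r\colon U\overline Y\to A$, and $Y\to FUY\to FU\overline Y\to FA$ is an approximation. In Proposition \ref{prop:step}, the map $\lambda$ is adjoint to an $E$-module map $\operatorname{cofib}(f)\to W[k]$, so Theorem \ref{thm:fibration} supplies the lift $f'$. The rest of that proof is applied to $\overline f$, and uses the coaction only up to homotopy. We obtain a tower for which the cofibers of the $\overline f_n$ have pro-zero homotopy groups. By the second paragraph, so do the cofibers of the $f_n$.
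\end{proof}

\section{Realizing coalgebras by spaces}\label{sec:realization}

In this section $R=\ZZ$. The two counterexamples rest on the difference between a tensor product of power series modules and its completion. This is a familiar source of spaces whose homology is changed by completion \cite{Bou92,IM}.

\subsection{Nilpotent spaces}
We begin with the positive results.

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
We first show that strong convergence is equivalent to pro-constancy of the towers $\{\pi_i\Tot_sC(Y)\}_s$, $i\geq1$. Fix $i$, and let $G_s^{(r)}$ be the image of $\pi_i\Tot_{s+r}$ in $\pi_i\Tot_s$. For $r>s$, the definition of the spectral sequence \cite[IX.4]{BK} gives exact sequences
\[
  1\to E_r^{s,s+i}\to G_s^{(r-1)}\to G_{s-1}^{(r)}\to1.
\]
By induction on $s$, condition (i) is equivalent to the Mittag-Leffler condition, which every pro-constant tower satisfies. A Mittag-Leffler tower is pro-isomorphic to its tower of stable images. Here that is a tower of surjections with kernels $E_\infty^{s,s+i}$, and it is pro-constant exactly when (ii) holds.

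If $X$ is connected and nilpotent, then $\tZ X\to\{\tZ\tau_{\leq m}X\}$ is a pro-equivalence, so $T(\tZ X)\simeq\{\tau_{\leq m}X\}$ by \eqref{eq:limits}. Hence the spectral sequence converges strongly, and the unit $X\to\Tot C(\tZ X)$ is an equivalence.

Conversely, let $Y$ be connected with strongly convergent spectral sequence, and choose $\{A_n\}$ as in Theorem \ref{thm:resolution}. By \eqref{eq:limits}, the towers $\{\pi_iA_n\}$ are pro-constant. By the Milnor sequence, $X=\lim A_n$ is connected and each $\pi_iX\to\{\pi_iA_n\}$ is a pro-isomorphism. In particular, $\pi_iX$ embeds in $\pi_iA_n$ for large $n$, compatibly with the actions of the fundamental groups, so $X$ is nilpotent. A map of towers of connected spaces that is a pro-isomorphism on homotopy groups is one on homology \cite[III.3]{BK}. So $\tZ X\to\{\tZ A_n\}$ is a pro-equivalence, and $\tZ X\simeq\lim\tZ A_n\simeq Y$. The counit at $Y$ is an equivalence by the triangle identity.
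\end{proof}

\begin{prop}\label{prop:divisible}
If $Y$ is connected and $H=\pi_1Y$ is divisible torsion, then $Y\simeq\tZ X$ for a nilpotent space $X$.
\end{prop}

\begin{proof}
We have $H\otimes H=0$. Hence $H_2K(H,1)=\Lambda^2H=0$, and the approximation of Proposition \ref{prop:start} has $3$-connective cofiber.

Suppose $f\colon Y\to\tZ A$ is an approximation with $M_f$ $k$-connective, $k\geq3$. Perform the construction of Proposition \ref{prop:step} in degree $k$, with $W=\pi_kM_f$. Since $H_kK(W,k-1)=0$, the Serre spectral sequence shows that $\operatorname{cofib}(\tZ p)$ is $k$-connective, with $\pi_k=W$ and $\pi_{k+1}=H_1(A;W)=H\otimes W$. The second map of \eqref{eq:triple} is an isomorphism on $\pi_k$. So $M_{f'}$ is $k$-connective, and $\pi_kM_{f'}$ is a quotient of $H\otimes W$. After a second step in degree $k$, the group $\pi_k$ of the cofiber is a quotient of $H\otimes H\otimes W=0$.

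Use the degrees $3,3,4,4,\dots$ in turn. In the resulting tower, both $Y\to\tZ A_n$ and $A_{n+1}\to A_n$ become arbitrarily highly connected. So $X=\lim A_n$ is nilpotent and $\tZ X\simeq\lim\tZ A_n\simeq Y$.
\end{proof}

\subsection{A cup product of infinite rank}
For every other group $H$, we attach a cell along an infinite sum of Whitehead products.

\begin{prop}\label{prop:rank}
Suppose $H$ is not divisible torsion, and let
\[
  B=K(H,1)\vee\bigvee\nolimits_{i\geq0}(S^2\vee S^2).
\]
There is a coalgebra map $\tZ S^3\to\tZ B$ whose cofiber $Y$ is not equivalent to the chains on a space.
\end{prop}

\begin{proof}
There are a discrete valuation ring $(O,\mathfrak m)$ and a nontrivial homomorphism $\chi\colon H\to1+\mathfrak m$. Indeed, if $H/pH\neq0$, take a character of order $p$ with values in $O=\ZZ_p[\zeta_p]$. Otherwise there is a nonzero map $\ell\colon H\to\QQ$, and we take $O=\QQ[[x]]$ and $\chi(h)=e^{\ell(h)x}$. Fix $h\in H$ with $u=\chi(h)-1\neq0$.

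Let $a_i,b_i\in\pi_2B$ be the classes of the spheres, and put $w_i=[(h-1)^ia_i,b_i]\in\pi_3B$. By Theorems \ref{thm:resolution} and \ref{thm:corepresent}, there is a map $B\to\{A_n\}$ to a tower of connected objects of $\Nil$ inducing a pro-equivalence on chains. By nilpotence, almost all $w_i$ vanish in $\pi_3A_n$. So the sums $\omega_n=\sum_iw_i\in\pi_3A_n$ are defined and compatible. Lift them to a map $S^3\to\lim A_n$. This gives a coalgebra map $\tZ S^3\to\lim\tZ A_n\simeq\tZ B$, and we let $Y$ be its cofiber.

Put $B_n=A_n\cup_{\omega_n}e^4$. There are coalgebra maps $Y\to\tZ B_n$. Whitehead products vanish in homology and $H_3B=\lim H_3A_n$, so $\tZ S^3\to\tZ B$ is zero on $\pi_3$. Hence there is $v\in\pi_4Y$ whose image $v_n\in H_4B_n$ has degree one on the new cell, for every $n$.

Suppose that $Y\simeq\tZ X$. Then $v$ comes from a connected finite complex $X'\to X$. Let $c$ be the number of $2$-cells of $X'$. Choose $j$ so that $u^{c(c+1)/2}\neq0$ in $\overline O=O/\mathfrak m^j$. Let $L$ and $L'$ be $\overline O$ with $H$ acting through $\chi$ and $\chi^{-1}$. These actions are nilpotent, so the Borel construction
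\[
  Q=\bigl(K(L,2)^{c+1}\times K(L',2)^{c+1}\bigr)_{hH}
\]
lies in $\Nil$. It has tautological classes $\alpha_i\in H^2(Q;L)$ and $\beta_l\in H^2(Q;L')$, for $0\leq i,l\leq c$, which vanish on the section $K(H,1)$. Their products $\alpha_i\beta_l$ have untwisted coefficients $\overline O$.

Map $B$ to $Q$ by the section on $K(H,1)$, by sending $a_i$ and $b_i$ to the element $1$ in the $i$-th copies of $L$ and $L'$ for $i\leq c$, and by collapsing the other spheres. The products $\alpha_i\beta_l$ vanish on $B$. For large $n$, this map factors through $A_n$ by Theorem \ref{thm:corepresent}, and the products vanish on $A_n$. It extends over $B_n$, since $\pi_3Q=0$. We claim that
\begin{align}\label{eq:matrix}
  \langle\alpha_i\beta_l,v_n\rangle=\pm u^i\delta_{il}.
\end{align}
Choose $r\geq c$ with $\omega_n=w_0+\dots+w_r$. The classes $(h-1)^ia_i$ and $b_i$, $i\leq r$, define a map from the connected sum of $r+1$ copies of $S^2\times S^2$ to $B_n$, of degree one on the top cell. Formula \eqref{eq:matrix} holds for the image of the fundamental class. That image differs from $v_n$ by a class from $A_n$, on which the products vanish. This proves the claim.

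By Theorem \ref{thm:corepresent}, the composite $\tZ X\simeq Y\to\tZ B_n\to\tZ Q$ is induced by a map $X\to Q$. So the matrix \eqref{eq:matrix} can be computed in $X'$. Now $H^2(X';L)$ is a subquotient of $O^c$, so it is generated by $c$ elements. The matrix, which has size $c+1$, therefore factors through $\overline O^{\,c}$ and has determinant zero. But its determinant is $\pm u^{c(c+1)/2}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Proposition \ref{prop:divisible} shows that (a) implies (b). Clearly (b) implies (c), and it implies (d) by Theorem \ref{thm:nilpotent}. Suppose (a) fails. The coalgebra $Y$ of Proposition \ref{prop:rank} is connected with $\pi_1Y=H$, so (c) fails. If the counit at $\tZ B$ were an equivalence, then $Y$ would be the chains on the cofiber of the adjoint map $S^3\to\Tot C(\tZ B)$. So (d) fails too.
\end{proof}

\subsection{A transcendental mapping torus}
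Choose $\varphi\in1+x\ZZ[[x]]$ transcendental over $\QQ(x)$. This is possible because only countably many series are algebraic. Let $\Gamma=\QQ^2$, and define
\[
  \chi\colon\Gamma\to\QQ[[x]]^\times,\qquad\chi(\lambda,\mu)=(1+x)^\lambda\varphi^\mu.
\]
Let $L$ and $L'$ be $\QQ[[x]]$ with $\Gamma$ acting through $\chi$ and $\chi^{-1}$, and let $L_j,L_j'$ be their quotients by $x^j$. The spaces
\[
  Q_j=\bigl(K(L_j,2)\times K(L'_j,2)\bigr)_{h\Gamma},\qquad j\geq1,
\]
form a tower in $\Nil$, with limit $Q_\infty=(K(L,2)\times K(L',2))_{h\Gamma}$. On each of these spaces, let $\alpha,\beta$ be the tautological classes, and let $\tau\in H^1(-;\QQ)$ be the class $(\lambda,\mu)\mapsto\mu$. On $Q_1$, all three classes have untwisted coefficients $\QQ$.

\begin{prop}\label{prop:derivation}
The class $\tau\alpha\beta\in H^5(Q_1;\QQ)$ pulls back to zero on $Q_\infty$.
\end{prop}

\begin{proof}
Since $\varphi$ is transcendental and the characteristic is zero, the field $F=\QQ((x))$ has a $\QQ(x)$-linear derivation $\partial$ with $\partial\varphi=\varphi$. It satisfies $\partial\chi(\gamma)=\tau(\gamma)\chi(\gamma)$ for $\gamma\in\Gamma$. On a reduced simplicial model of $Q_\infty$, a cocycle $a$ representing $\alpha$ satisfies
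\[
  \chi(\sigma_{01})\,a(d_0\sigma)+\sum\nolimits_{i>0}(-1)^ia(d_i\sigma)=0,
\]
where $\sigma_{01}\in\Gamma$ is the class of the first edge of $\sigma$. Applying $\partial$ gives $\tau\cup a+\delta(\partial a)=0$ as twisted cochains with values in $F$. So $\tau\alpha=0$ with these coefficients, and hence $\tau\alpha\beta=0$ in the untwisted group $H^5(Q_\infty;F)$. The inclusion $\QQ[[x]]\subset F$ splits additively, so $\tau\alpha\beta=0$ in $H^5(Q_\infty;\QQ[[x]])$. Now reduce modulo $x$.
\end{proof}

\begin{prop}\label{prop:torus}
There are a connected finite $4$-complex $P$ with Betti numbers $1,1,2,1,1$, a tower of connected pointed spaces $\{X_j\}$, and maps $X_j\to Q_j$ compatible up to pointed homotopy, such that:
\begin{itemize}
\item[(a)] $\{H_*X_j\}$ is pro-constant with value $H_*(P\times S^1)$, and $\{H_5X_j\}$ is a tower of isomorphisms;
\item[(b)] the class $\tau\alpha\beta\in H^5(Q_1;\QQ)$ is nonzero on every $X_j$.
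\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a relation among infinite sums.} Let $B=S^1\vee S^2\vee S^2$, with classes $s\in\pi_1B$ and $a,b\in\pi_2B$. Put $a_p=(s-1)^pa$ and $b_q=(s^{-1}-1)^qb$. Form $B_j$ by attaching $3$-cells to $B$ along $a_j$ and $b_j$. The identity of $B$ extends to maps $B_{j+1}\to B_j$. On the cellular chains of the universal covers, these multiply the two $3$-cells by $s-1$ and $s^{-1}-1$. So they induce zero on $H_*(B_{j+1},B)$.

The universal cover of $B_j$ is equivalent to the wedge of the $2$-spheres $a_p,b_q$ with $p,q<j$. The maps between universal covers therefore have homotopy sections, and $\hat B=\lim B_j$ satisfies $\pi_i\hat B=\lim\pi_iB_j$. For $f\in\ZZ[[x]]$ and $G\in\ZZ[[x,y]]$, define
\[
  f\cdot a=\sum f_pa_p,\qquad f\cdot b=\sum f_qb_q,\qquad
  \langle G\rangle=\sum G_{pq}[a_p,b_q]
\]
in $\pi_*\hat B$. Then
\[
  [f\cdot a,f'\cdot b]=\langle f(x)f'(y)\rangle,\qquad
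  (s-1)\langle G\rangle=\Bigl\langle\frac{x-y}{1+y}\,G\Bigr\rangle.
\]
Since $x-y$ divides $\varphi(x)\varphi(y)^{-1}-1$, there is an element $z=\langle G\rangle$ with
\begin{align}\label{eq:relation}
  [\varphi\cdot a,\varphi^{-1}\cdot b]=[a,b]+(s-1)z.
\end{align}

\emph{Step 2: the tower.} Let $c\in\pi_3(B\vee S^3)$ be the class of $S^3$, and put
\[
  P=(B\vee S^3)\cup_{[a,b]+(s-1)c}e^4,\qquad P_j=P\cup_BB_j.
\]
The homology of $P$ is free of the stated ranks. Collapsing $S^1$ and $S^3$ gives a degree one map $P\to S^2\times S^2$, so the product of the classes dual to $a$ and $b$ generates $H^4P$. By Step 1, the inclusions $\iota_j\colon P\to P_j$ form a pro-isomorphism on homology.

Define $B\vee S^3\to\hat B\vee S^3$ by
\[
  s\mapsto s,\qquad a\mapsto\varphi\cdot a,\qquad b\mapsto\varphi^{-1}\cdot b,\qquad c\mapsto c-z.
\]
By \eqref{eq:relation}, this map preserves the class $[a,b]+(s-1)c$. So it extends to a map $P\to P\cup_B\hat B$ of degree one on the $4$-cell, and we obtain a map of towers $g_j\colon P\to P_j$. The maps $g_j$ and $\iota_j$ agree on homology, because $\varphi(0)=1$ and the image of $z$ in $B_j$ is a sum of Whitehead products.

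Let $X_j$ be obtained by attaching $P\times[0,1]$ to $P_j$, along $\iota_j$ at one end and $g_j$ at the other. These spaces form a tower, with exact sequences
\[
  0\to H_iP_j\to H_iX_j\to H_{i-1}P\to0.
\]
This proves (a).

\emph{Step 3: the maps to $Q_j$.} The group $\pi_1X_j$ is free abelian on $s$ and the loop $t$ along the cylinder. Orient $t$ so that $t\cdot\iota_{j*}=g_{j*}$ on homotopy groups. Send $s,t$ to the standard basis of $\Gamma$.

Since $P$ and $P_j$ have fundamental group $\ZZ$, their twisted second cohomology consists of the equivariant homomorphisms out of $\pi_2$. Define $\alpha\in H^2(P_j;L_j)$ by $a\mapsto1$, $b\mapsto0$, and $\beta\in H^2(P_j;L_j')$ by $a\mapsto0$, $b\mapsto1$. Then $g_j^*\alpha=\varphi\,\iota_j^*\alpha$ and $g_j^*\beta=\varphi^{-1}\iota_j^*\beta$. The exact sequence
\[
  H^1(P;L_j)\to H^2(X_j;L_j)\to H^2(P_j;L_j)
  \xrightarrow{g_j^*-\varphi\iota_j^*}H^2(P;L_j)
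\]
shows that $\alpha$ extends to $X_j$. The extensions at stages $j$ and $j+1$ differ in $H^2(X_{j+1};L_j)$ by a class from $H^1(P;L_j)=L_j/x$. Since $H^1(P;L_{j+1})$ maps onto this group, we can inductively choose compatible extensions. The same argument applies to $\beta$. These classes define the maps $X_j\to Q_j$.

Modulo $x$, the classes $\iota_j^*\alpha$ and $\iota_j^*\beta$ are dual to $a$ and $b$, so their product is nonzero. Up to sign, $\tau\alpha\beta$ is the image of this product under the connecting isomorphism $H^4(P;\QQ)\cong H^5(X_j;\QQ)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Propositions \ref{prop:torus}(a) and \ref{prop:proconstant}(b), there is a pro-equivalence $Y\to\{\tZ X_j\}$, and $\pi_*Y\cong\tilde H_*(P\times S^1)$. Suppose $Y\simeq\tZ X$. By Theorem \ref{thm:corepresent}, the composites $Y\to\tZ X_j\to\tZ Q_j$ come from maps $X\to Q_j$ that are compatible up to homotopy. These lift to a map $X\to Q_\infty$. Since $H_5X\cong H_5X_1$, the class $\tau\alpha\beta$ is nonzero in $H^5(X;\QQ)$. This contradicts Proposition \ref{prop:derivation}.

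For the second assertion, take $\mathcal A=\operatorname{colim}_jA_{\mathrm{PL}}(X_j)$. Its Betti numbers are $1,2,3,3,2,1$, and $\tau\alpha\beta\neq0$ in $H^5\mathcal A$. Each $Q_j$ is a rational nilpotent space of finite rational type. So for any $X$, homotopy classes of maps $X\to Q_j$ correspond bijectively to maps $A_{\mathrm{PL}}(Q_j)\to A_{\mathrm{PL}}(X)$ in the homotopy category of commutative cochain algebras \cite{BG}. A quasi-isomorphism between $\mathcal A$ and $A_{\mathrm{PL}}(X)$ would thus give a map $X\to Q_\infty$ on which $\tau\alpha\beta$ is nonzero, with the same contradiction.
\end{proof}

\begin{rem}
The second assertion is incompatible with Theorem 1.1 of the preprint \cite{Zhou}, in its version of September 2024, which states that a minimal Sullivan algebra with cohomology of finite type models its own realization. The proof given there identifies the chains on an inverse limit of simplicial sets with the inverse limit of their chains, and these differ in general. That statement also conflicts with the theorem of Ivanov-Mikhailov \cite{IM} that $S^1\vee S^1$ is $\QQ$-bad.
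\end{rem}

\section{Background on $\K$-coalgebras and pro-objects}\label{sec:background}

We use the following standard facts, dual to those in \cite[Section 4.7]{HA}. The forgetful functor $\coAlgK\to\D$ is conservative, creates colimits, and has right adjoint $M\mapsto\K M$. It creates totalizations of cosimplicial objects that split in $\D$. Every $Y$ is naturally the totalization of $\K^{\bullet+1}Y$, which splits in $\D$ naturally in $Y$. Consequently
\begin{align}\label{eq:maps}
  \Map_{\coAlgK}(Y',Y)\simeq\Tot\Map_\D(Y',\K^\bullet Y),
\end{align}
which gives \eqref{eq:adjunction}. Also, $\Tot_n$ is the limit over the punctured coface $(n+1)$-cube \cite[1.2.4.17]{HA}, so it is a finite limit.

For a pointed space $X$, write $X^\natural=\{\tau_{\leq m}X\}_m\in\Pro(\Tr)$. The functor $(-)^\natural$ preserves finite limits, because the $m$-truncation of a pullback depends only on the $(m+1)$-truncation of the diagram. Hence
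\begin{align}\label{eq:T}
  T(Y)\simeq\Tot\bigl(C(Y)^\natural\bigr)\quad\text{in }\Pro(\Tr).
\end{align}

\begin{prop}\label{prop:limits}
Let $\{Y_\alpha\}$ be a small diagram of coalgebras.
\begin{itemize}
\item[(a)] If its limit $M$ in $\D$ is preserved by every $\K^j$, then it has a limit in $\coAlgK$, and the forgetful functor preserves this limit.
\item[(b)] A cone $Y\to\{Y_\alpha\}$ is a limit if $U\K^jY\simeq\lim U\K^jY_\alpha$ for all $j\geq0$.
\item[(c)] Its image under $T$ is a limit if $(U\K^jY)^\natural\simeq\lim(U\K^jY_\alpha)^\natural$ for all $j\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), note that the cofree functor preserves limits. So $\{\K^{n+1}Y_\alpha\}$ has a limit $Z^n$ in $\coAlgK$, which is cofree on $\K^nM$. By hypothesis, the forgetful functor preserves this limit. The cosimplicial object underlying $Z^\bullet$ is thus a limit of naturally split objects, so it is split with totalization $M$. Therefore $\Tot Z^\bullet$ exists in $\coAlgK$ and has underlying object $M$. Interchanging limits identifies it with $\lim Y_\alpha$.

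Part (b) follows from (a), since $U$ reflects limits and the forgetful functor is conservative. Part (c) follows from \eqref{eq:T}.
\end{proof}

Recall that pro-constant pro-modules, and likewise pro-zero ones, are closed under kernels, cokernels and extensions.

\begin{prop}\label{prop:proconstant}
Let $\{Y_\alpha\}$ be a cofiltered diagram of coalgebras.
\begin{itemize}
\item[(a)] If $Y\to\{Y_\alpha\}$ is a pro-equivalence, then $\tau_{\leq m}\K^jY\to\{\tau_{\leq m}\K^jY_\alpha\}$ is an equivalence in $\Pro(\D)$ for all $m,j\geq0$. Moreover, $Y\simeq\lim Y_\alpha$ in $\coAlgK$, and $T$ preserves this limit.
\item[(b)] If every $\{\pi_iY_\alpha\}$ is pro-constant, then there is a pro-equivalence $Y\to\{Y_\alpha\}$.
\end{itemize}
\end{prop}

\begin{proof}
Consider (a). For $j=0$, induct on $m$, using the fiber sequences $\pi_m[m]\to\tau_{\leq m}\to\tau_{\leq m-1}$ in the stable $\infty$-category of pro-complexes. Since $\K$ preserves the connectivity of maps, we have $\tau_{\leq m}\K\simeq\tau_{\leq m}\K\tau_{\leq m}$, which gives the claim for all $j$. Applying $U$ and taking limits over $\alpha$ and $m$ gives the hypotheses of Proposition \ref{prop:limits}(b) and (c).

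Consider (b). Constant pro-complexes form a full stable subcategory. So the same induction shows that $\{\tau_{\leq m}Y_\alpha\}$ is constant, say with value $M_m$, and $\tau_{\leq m}M_{m+1}\simeq M_m$. Then $M=\lim M_m$ is the limit of the $Y_\alpha$ in $\D$, and $\tau_{\leq m}M\simeq\{\tau_{\leq m}Y_\alpha\}$. As in (a), every $\K^j$ preserves this limit. Proposition \ref{prop:limits}(a) now gives the required coalgebra.
\end{proof}

\begin{rem}\label{rem:strict}
The objects of \cite{BH} are cofibrant simplicial abelian groups with a strict $\K$-coaction, and their mapping spaces are defined by \eqref{eq:maps}. Apply the first paragraph of the proof of Proposition \ref{prop:start} in each simplicial degree. It shows that a strict coalgebra is $\tZ X$, where $X$ is the simplicial set of elements $y$ with $my=[y]$; compare Hess-K\k{e}dziorek \cite{HK} for suspension. So the strict coalgebras are, up to equivalence, the essential image of $\tZ$ in $\coAlgK$. Thus Theorem \ref{thm:sharp}(d) concerns exactly the coalgebras of \cite{BH}, while Proposition \ref{prop:rank} and Theorem \ref{thm:finite} give homotopy coherent coactions that cannot be made strict.
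\end{rem}

\end{document}
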